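\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sper}{\operatorname{Sper}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newenvironment{pf}{\noindent Proof :}{\hfill$\Box$\medskip}

\title{ON THE PIERCE--BIRKHOFF CONJECTURE IN DIMENSION THREE:\\
A SHORT PROOF OF A THEOREM OF\\ LUCAS, SCHAUB AND SPIVAKOVSKY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an excellent regular local ring of dimension 3 with coefficient field
$\R$, and let $\alpha,\beta\in\sper A$. Lucas, Schaub and Spivakovsky proved the
\textbf{Connectedness conjecture}, and with it the \textbf{local
Pierce--Birkhoff conjecture}, at $\alpha,\beta$ in three situations: the
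separating ideal has height at most 2; it has height 3 and contains a regular
parameter; it has height 3 and the pair has complexity at most 1. We give a short
proof of this theorem. We realize $\alpha$ and $\beta$ by points with
infinitesimal coordinates and write down a path between them. In the first two
situations the path consists of line segments and is controlled by the mean value
theorem. In the third we interpolate in logarithmic coordinates, where binomials
behave like linear forms. No blowing up is used.
\end{abstract}

\section{Introduction}

Rings are assumed commutative and unital. The real spectrum $\sper A$ of a ring
$A$ carries the spectral topology unless we say otherwise; see \cite{BCR}.

The Pierce--Birkhoff problem asks whether every continuous piecewise polynomial
function on $\R^n$ is obtained from finitely many polynomials by taking maxima
and minima. Mah\'e \cite{Mah} proved that it is when $n\le2$. Lai, Lim and Ren
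\cite{LLR} recently gave a counterexample with $n=30$, and they report others
down to $n=5$. Madden \cite{Mad} showed that the problem, which makes sense over
any ring, can be studied one pair of points of the real spectrum at a time. We
recall the notions involved.

\begin{deft}
The \textbf{separating ideal} $\langle\alpha,\beta\rangle$ of two points
$\alpha,\beta\in\sper A$ is generated by the $h\in A$ with
$h(\alpha)\ge0\ge h(\beta)$.
\end{deft}

\begin{deft}
A \textbf{piecewise polynomial function} is given by a finite cover of $\sper A$
by closed constructible sets $S_i$, and by elements $f_i\in A$ such that
$f_i-f_j$ vanishes on $S_i\cap S_j$. The ring $A$ is \textbf{locally
Pierce--Birkhoff} at $\alpha,\beta$ if, for all such data,
$f_i-f_j\in\langle\alpha,\beta\rangle$ whenever $\alpha\in S_i$ and
$\beta\in S_j$.
\end{deft}

The next property is due to Lucas, Madden, Schaub and Spivakovsky
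\cite{LMSS,LMSS2}. Their Connectedness conjecture predicted it for regular rings.

\begin{deft}
The ring $A$ has the \textbf{Connectedness property} at $\alpha,\beta$ if, for
all $g_1,\dots,g_s\in A\setminus\langle\alpha,\beta\rangle$, the points $\alpha$
and $\beta$ lie in a connected subset of $\sper A$ on which no $g_i$ has a zero.
\end{deft}

As shown in \cite{LMSS}, such a ring is locally Pierce--Birkhoff at
$\alpha,\beta$. Indeed, take as the $g$'s those differences $f_i-f_j$ which are
outside $\langle\alpha,\beta\rangle$. On the resulting connected set, the map
sending a point of $S_i$ to $f_i\bmod\langle\alpha,\beta\rangle$ is well defined.
It has finitely many fibres, all closed, so it is constant.
\medskip

Let $\nu_\alpha$ be the valuation whose ring is the convex hull of the image of
$A$ in the ordered field $A(\alpha)$. A $\nu_\alpha$\textbf{-ideal} is the
preimage in $A$ of an ideal of this valuation ring. Suppose that $(A,\m)$ is
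regular local with coefficient field $\R$ and regular system of parameters
$u=(u_1,\dots,u_n)$, and that $\langle\alpha,\beta\rangle$ is $\m$-primary.
Following \cite{LSS}, the pair $(\alpha,\beta)$ has \textbf{complexity at most 1}
if the $\nu_\alpha$-ideals containing $\langle\alpha,\beta\rangle$ are generated
by products of approximate roots of complexity 0 or 1.

The roots of complexity 0 are the $u_j$. Every further root lifts a minimal
linear relation among the initial forms of products of earlier roots. Such a
relation has two terms, because the quotient of two elements of equal value is
infinitely close to a real number. The roots of complexity 1 are those for which
the two terms involve only the $u_j$, so they are binomials in $u$. (We count
complexity as in \cite{LSS}; a later root $Q-\lambda u^e$, with $Q$ of complexity
1, has complexity 2.) We need nothing else about approximate roots. The
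hypothesis on the complexity will enter only through the following consequence:
\begin{quote}
(B)\quad Each $\nu_\alpha$-ideal containing $\langle\alpha,\beta\rangle$ is
generated by products of monomials $u^e$ and binomials $u^e-\lambda u^{e'}$,
where $e\ne e'$ and $\lambda\in\R\setminus\{0\}$.
\end{quote}

Our aim is a new proof of the main result of \cite{LSS}.

\begin{thm}[Lucas, Schaub, Spivakovsky]\label{main}
Let $(A,\m)$ be an excellent regular local ring of dimension 3 with coefficient
field $\R$ and regular system of parameters $u_1,u_2,u_3$. Let
$\alpha,\beta\in\sper A$ satisfy one of these conditions:

(1) $ht\,\langle\alpha,\beta\rangle\le2$;

(2) $ht\,\langle\alpha,\beta\rangle=3$, and either some $u_j$ lies in
$\langle\alpha,\beta\rangle$ or $(\alpha,\beta)$ has complexity at most 1.

\noindent Then $A$ has the Connectedness property at $\alpha,\beta$. In
particular, it is locally Pierce--Birkhoff at $\alpha,\beta$.
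\end{thm}

In \cite{LSS}, part (1) is obtained from a Strong Connectedness property in
dimension 2. That property is proved by blowing up, as are the earlier
two-dimensional results of \cite{W} and \cite{LMSS2}. Part (2) is obtained from a
classification of the roots of complexity 1, a syzygy among them, a study of
their comparability, further blowings up, the connected sets of \cite{LMSS} and a
``Tetrahedron Lemma''. We use none of these. Apart from textbook facts, we quote
only the comparison between an excellent local ring and its completion
\cite{ABR}, which serves the same purpose in \cite{LMSS2} and \cite{LSS}.

Several of the ideas below have earlier sources. Lemma \ref{rolle} is a
quantitative form of Thom's lemma. Successive derivatives in one variable were
applied to the Pierce--Birkhoff problem in \cite{Mah} and, together with
valuations, in \cite{LSS2}. Lemma \ref{test} is the dominant monomial argument of
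\cite{LMSS,LMSS2}, and Lemma \ref{interp} extends the monomial case treated in
\cite{LMSS}. The idea of passing through a third point, at which all the
normalized binomials have the same size, comes from \cite[\S6.4]{LSS}. So does the
device of cancelling a binomial factor from an inequality. Here the third point
is given by a formula (Lemma \ref{third}).
\medskip

The plan is the following. In \S\ref{paths} we reduce the theorem to the
construction of a path. In \S\ref{two} we prove part (1), and in \S\ref{three}
part (2).

\section{Paths and connected sets}\label{paths}

Let $A$ be a ring and let $\alpha,\beta\in\sper A$. Put
$I=\langle\alpha,\beta\rangle$ and suppose that $I\ne A$. An element outside $I$
has the same non-zero sign at $\alpha$ and at $\beta$.

\begin{lem}[\cite{Mad}]\label{convex}
If $f\in I$ and $g\notin I$, then $|f|<|g|$ at $\alpha$ and at $\beta$.
\end{lem}

\begin{pf}
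We may assume that $g$ is positive at both points. Write $f=\sum c_ih_i$ with
$h_i(\alpha)\ge0\ge h_i(\beta)$, and put $h=\sum(1+c_i^2)h_i\in I$. The element
$g-h\notin I$ is positive at $\beta$, hence at $\alpha$. Thus $g>h\ge|f|$ at
$\alpha$. The argument at $\beta$ is symmetric.
\end{pf}

So $I$ is convex for both orderings. Its radical $\p$ is therefore prime, and is
the support of a common specialization $\xi$ of $\alpha$ and $\beta$. If $I=\p$,
the connected set $\{\alpha,\xi,\beta\}$ gives the Connectedness property. We
assume from now on that $I\ne\p$.

We quote the following result from \cite[Chapter VII, \S3 and Proposition
8.6]{ABR}.

\begin{thm}\label{compl}
Let $B$ be an excellent local ring, and fix an ordering of its residue field. Let
$U\subset\sper B$ and $\hat U\subset\sper\hat B$ be the sets of generizations of
this ordering. Then the map $\hat U\to U$ is onto. For every constructible set
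$C\subset\sper B$, the preimage in $\hat U$ of each connected component of
$C\cap U$ is connected.
\end{thm}

Suppose that $A_\p$ is excellent and regular, of dimension $n$. We have $n\ge1$,
because $I\neq\p$ and $I$ contains the support of $\alpha$. Let $k$ be the residue
field of $A_\p$, ordered by $\xi$. Choose $x_1,\dots,x_n\in\p$ forming a regular
system of parameters of $A_\p$. We may assume that $x_1\notin I$. For if
$x_1\in I$, pick $g\in\p\setminus I$; then $x_1\pm g\notin I$, and at least one of
these two elements can replace $x_1$. Identify the completion of $A_\p$ with
$k[[x]]$, and lift $\alpha,\beta$ to points $\hat\alpha,\hat\beta\in\hat U$.
\medskip

\noindent\textbf{Notation.} Let $y,z$ lie in an ordered extension of $k$. We write
$y\ll z$ if $|y|<\varepsilon|z|$ for all positive $\varepsilon\in k$. We write
$y\lesssim z$ if $|y|\le\kappa|z|$ for some $\kappa\in k$, and $y\asymp z$ if
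$y\lesssim z\lesssim y$. We call $y$ \textbf{infinitesimal} if $y\ll1$ and
\textbf{bounded} if $y\lesssim1$. For vectors these words apply to each
coordinate. At a point of $\hat U$, all elements of $k[[x]]$ are bounded and those
of the ideal $(x)$ are infinitesimal.
\medskip

The element $x_1$ is infinitesimal and has the same non-zero sign at $\hat\alpha$
and $\hat\beta$, so these points induce the same ordering on $k(x_1)$. Any two
ordered extensions of an ordered field embed, over that field, in a common real
closed field. Hence there are a real closed field $K\supset k$ and infinitesimal
points
$$
a,b\in K^n\quad\text{with}\quad a_1=b_1
$$
such that each polynomial in $k[x]$ has the same sign at $a$ as at $\hat\alpha$,
and the same sign at $b$ as at $\hat\beta$. When $k=\R$, Tarski's theorem lets us
enlarge $K$ to an ultrapower of $\R$, and we do so. Then $K$ carries functions
$\exp$ and $\log$ with their usual first order properties.

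A \textbf{path} is a continuous map from $[0,1]\subset K$ to $K^n$ which is
definable with parameters in the ordered field $K$; when $k=\R$ we also allow
$\exp$ in the definition. By transfer from $\R$, the interval $[0,1]\subset K$ has
no partition into two non-empty definable open subsets.
\medskip

Now fix $g_1,\dots,g_s\in A\setminus I$. After changing signs, they are positive
at $\alpha$ and $\beta$. Choose $N\ge1$ so large that $\omega=\sum_jx_j^{2N}$ lies
in $I$. An element of $(x)^{2N+1}$ is a combination of the monomials of degree
$2N$ with coefficients in $(x)$. Therefore
\begin{equation}\label{rest}
|r|\le\omega\ \text{ on }\hat U\qquad\text{for all }r\in(x)^{2N+1}k[[x]].
\end{equation}
Let $p_i\in k[x]$ be the Taylor polynomial of $g_i$ of order $2N$, minus $\omega$.
Then $g_i-2\omega\le p_i\le g_i$ on $\hat U$. Together with Lemma \ref{convex},
this gives
\begin{equation}\label{approx}
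0\le4\omega<g_i<2p_i\quad\text{at }\hat\alpha\text{ and at }\hat\beta.
\end{equation}

\begin{prop}\label{reduce}
Suppose that $a$ and $b$ are joined by a path of infinitesimal points along which
all the $p_i$ are positive. Then $\alpha$ and $\beta$ lie in a connected subset of
$\sper A$ on which all the $g_i$ are positive.
\end{prop}

\begin{pf}
Each point of the path defines a point of $\sper k[x]$. Let $T$ be the closure of
the set of these points in the constructible topology. Suppose that $T$ is
partitioned into two non-empty relatively open sets. Each of them is
quasi-compact, so it is the trace on $T$ of a finite union of basic open sets. By
density, each contains a point coming from the path. Pulling them back, we get a
partition of $[0,1]$ into two non-empty definable open sets, which is impossible.
So $T$ is connected.

The inequalities $p_i>0$ and $|x_j|<\varepsilon$, for positive $\varepsilon\in k$,
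hold along the path, hence on $T$. Thus $T\subset C\cap U$, where
$B=k[x]_{(x)}$ and $C=\{p_1>0,\dots,p_s>0\}$. By Theorem \ref{compl}, the points
$\hat\alpha$ and $\hat\beta$ lie in a connected subset of $\hat U$ on which all the
$p_i$ are positive. There $g_i\ge p_i>0$, and we take the image of this subset in
$\sper A$.
\end{pf}

\section{The case when $ht(\p)\le2$}\label{two}

\begin{lem}\label{rolle}
Let $c,d\in K^n$ be infinitesimal points which differ in at most one coordinate.
Let $p\in k[x]$ be positive at $c$ and $d$, with a zero on the segment $[c,d]$.
Then there is $h\in k[x]$ with $h(c)\ge0\ge h(d)$ such that $p\ll h$ at $c$ or at
$d$.
\end{lem}

\begin{pf}
Let $\delta$ be the length of the segment, and let $\|\cdot\|$ denote the maximum
of the absolute value on it. Differentiate with respect to the coordinate which
varies, and let $p^{(j+1)}$ be the first derivative with no zero on the segment.
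Each of $p,p',\dots,p^{(j)}$ has a zero there, so the mean value theorem gives
$$
\|p\|\le\delta\|p'\|\le\dots\le\delta^j\|p^{(j)}\|.
$$
The function $p^{(j)}$ is monotone and has a zero. Hence
$p^{(j)}(c)\,p^{(j)}(d)\le0$, which forces $j\ge1$, and $\|p^{(j)}\|$ is attained
at $c$ or $d$. Since $\delta$ is infinitesimal, we can take $h=\pm p^{(j)}$.
\end{pf}

The next statement contains part (1) of Theorem \ref{main}.

\begin{thm}
If $A_\p$ is excellent and regular of dimension at most 2, then $A$ has the
Connectedness property at $\alpha,\beta$.
\end{thm}

\begin{pf}
Since $a_1=b_1$, the points $a$ and $b$ differ in at most one coordinate. We apply
Proposition \ref{reduce} to the segment $[a,b]$. By Lemma \ref{rolle}, it is enough
to show that every $h\in k[x]$ with $h(a)\ge0\ge h(b)$ satisfies $h\lesssim p_i$ at
$a$ and at $b$. By symmetry we consider only $a$.

If $h(a)\le2\omega(a)$, this follows from (\ref{approx}). Otherwise, choose
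$\tilde h\in A_\p$ congruent to $h$ modulo $(x)^{2N+1}$. Write
$\tilde h-\omega=f/q^2$ with $f\in A$ and $q\in A\setminus\p$. By (\ref{rest}),
$$
h-2\omega\le f/q^2\le h\quad\text{on }\hat U.
$$
So $f(\alpha)\ge0\ge f(\beta)$, and $f\in I$. By Lemma \ref{convex} and
(\ref{approx}), at $\hat\alpha$ we have
$0\le h\le f/q^2+2\omega\le(q^{-2}+1)g_i\lesssim p_i$.
\end{pf}

\section{The case when $\p$ is the maximal ideal}\label{three}

We turn to part (2) of Theorem \ref{main}. Here $\p=\m$ and $k=\R$. As $I\ne\m$, we
may number the parameters so that $u_1\notin I$, and take $x=u$. Put
$P=\R[u_1,u_2,u_3]\subset A$ and
$$
Z=\{c\in K^3\text{ infinitesimal}\ \mid\ \text{every }g\in P\setminus I
\text{ has the same sign at }c\text{ as at }\alpha\}.
$$
Then $a,b\in Z$. By (\ref{approx}) and Lemma \ref{convex}, no $p_i$ lies in $I$. In
view of Proposition \ref{reduce}, \textbf{it suffices to join $a$ to $b$ by a path
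in $Z$.}

\begin{lem}\label{rigid}
Let $f\in P$ and $g\in P\setminus I$.

(i) If $f\in I$, then $f\ll g$ on $Z$.

(ii) If $f\ll g$ at one point of $Z$, then $f\ll g$ on $Z$.
\end{lem}

\begin{pf}
The relation $f\ll g$ says that $g+\lambda f$ has the sign of $g$ for all
$\lambda\in\R$. So it spreads from one point of $Z$ to all of $Z$, provided that no
$g+\lambda f$ lies in $I$. In (i) this proviso is clear, and $f\ll g$ at $a$ by
Lemma \ref{convex}. In (ii) we have $g+\lambda f\asymp g$ at the given point, so
$g+\lambda f\notin I$ by (i).
\end{pf}

\subsection{A regular parameter lies in the separating ideal}

Say $u_3\in I$. Put $a'=(a_1,a_2,0)$ and $b'=(b_1,b_2,0)$. For $c\in[a,a']$ and
$g\in P\setminus I$ we have $g(c)-g(a)\lesssim a_3\ll g(a)$. So $[a,a']\subset Z$,
and likewise $[b,b']\subset Z$.

The points $a'$ and $b'$ differ in at most one coordinate. If some
$g\in P\setminus I$ had a zero on $[a',b']$, Lemma \ref{rolle} would give $h\in P$
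with $h(a')\ge0\ge h(b')$ and $g\ll h$ at $a'$ or $b'$. By the definition of $Z$ we
would have $h\in I$, contrary to Lemma \ref{rigid}(i). Hence the broken line
$a,a',b',b$ lies in $Z$.

\subsection{Binomials in logarithmic coordinates}

In the rest of the paper no $u_j$ lies in $I$, and (B) holds. After changing signs,
the $u_j$ are positive on $Z$.

For $f,g\in P$, the inequality $\nu_\alpha(f)>\nu_\alpha(g)$ means that $f\ll g$ at
$a$. The ideal $I$ has finite colength, and it is a $\nu_\alpha$-ideal by Lemma
\ref{convex}. So the $\nu_\alpha$-ideals containing it form a finite chain
$$
A=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_m=I.
$$
Choose finitely many generators of each $I_j$ as in (B).

Consider a generator $LQ$ of $I_j$, where $Q=u^e-\lambda u^{e'}$ is one of its
binomial factors. If $u^{e'}\in I$, or if $u^{e'}\lesssim Q$ at $a$, then $Lu^{e'}$
lies in $I_j$, and hence so does $Lu^e$. In this case we replace $LQ$ by these two
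elements. After finitely many such steps, each remaining binomial has
$u^{e'}\notin I$ and $Q\ll u^{e'}$ at $a$. Call $v=e-e'$ its \textbf{exponent}. By
Lemma \ref{rigid}(ii), $u^v-\lambda$ is infinitesimal on $Z$; in particular
$\lambda>0$.

Let $V\subset\R^3$ be the span of the exponents, and put $V_K=V\otimes K$. For
$c\in Z$, the scalar product $v\cdot\log c$ is infinitely close to $\log\lambda$.
(We apply $\log$ and $\exp$ to vectors coordinatewise.) Thus the orthogonal
projection of $\log c$ to $V_K$ is infinitely close to a real vector which does not
depend on $c$. Multiplying the $u_j$ by positive real numbers, we make this vector
zero; then every $\lambda$ equals 1. Since $\log a$ is not bounded,
$$
\dim V\le2.
$$

From now on, a \textbf{generalized monomial} is a product of a monomial in $u$ and
of some of the remaining binomials, repetitions being allowed. We write it as
$$
M=u^eF_{v_1}\cdots F_{v_r},\qquad\text{where }F_v=u^v-1,
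$$
and call $v_1,\dots,v_r$ the exponents of $M$. Each quotient $M/F_{v_i}$ is again a
generalized monomial, since it arises by replacing a binomial by one of its terms.
Let $\mathcal M$ be the finite set of all the chosen generators; after dropping
constant factors, they are generalized monomials.

\begin{lem}\label{test}
An infinitesimal point $c\in K^3$ lies in $Z$ if and only if, for every
$M\in\mathcal M\setminus I$:

(a) $M(c)$ has the sign which $M$ has on $Z$;

(b) $M'\ll M$ at $c$, for every $M'\in\mathcal M$ such that $M'\ll M$ on $Z$.
\end{lem}

\begin{pf}
Only sufficiency needs proof. Let $g\in P\setminus I$, say
$g\in I_j\setminus I_{j+1}$. Let $M\in\mathcal M$ be a generator of $I_j$ outside
$I_{j+1}$. Then $\nu_\alpha(g)=\nu_\alpha(M)$, so $g(a)/M(a)$ is infinitely close to
a real number $\mu\ne0$, and $g-\mu M\in I_{j+1}$. Write
$$
g=\mu M+\sum f_iM'_i,
$$
where the $M'_i\in\mathcal M$ generate $I_{j+1}$. As $A$ is faithfully flat over
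$P_{(u)}$, we may take the $f_i$ in $P_{(u)}$, so they are bounded at infinitesimal
points. By Lemma \ref{rigid}(ii), $M'_i\ll M$ on $Z$. By (b), $g(c)$ has the sign of
$\mu M(c)$, and by (a) this is the sign of $g(a)$.
\end{pf}

A relation $M'\ll M$ at a point means that $|M'|<\varepsilon|M|$ there for some
infinitesimal $\varepsilon>0$, and this inequality persists in a ball around the
point. So Lemma \ref{test} shows that $Z$ is open in $K^3$. Call a point of $Z$
\textbf{general} if no $F_v$ vanishes there. Moving $a$ and $b$ along short segments
in $Z$, we may assume that both are general. Of their original definition we retain
only that
$$
a,b\in Z\quad\text{and}\quad a_1\asymp b_1.
$$

A general point can be written as
$$
c=\exp(\zeta+\rho\theta),\qquad\zeta\in V_K^\perp,\quad\theta\in V_K,\quad
0<\rho\ll1,
$$
with $\theta$ a unit vector. (If $V=0$, take $\theta=0$ and any such $\rho$.) For any
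point of this form, with $\theta$ merely bounded, we have
\begin{equation}\label{size}
M(c)=(1+\varepsilon)\,\exp(e\cdot\zeta)\,\rho^r\prod_{i=1}^r(v_i\cdot\theta)
\qquad\text{with }\varepsilon\ll1.
\end{equation}

\begin{deft}
An exponent $v$ is \textbf{small} at the general point $c$ if $v\cdot\theta\ll1$,
where $\theta$ is the unit vector attached to $c$.
\end{deft}

The exponents small at $c$ are orthogonal to the real unit vector of $V$ which is
infinitely close to $\theta$. As $\dim V\le2$, they are parallel to one another.

\subsection{The small exponents are parallel}

\begin{lem}\label{interp}
Let $c_0,c_1\in Z$ be general. Suppose that all the exponents which are small at
$c_0$ or at $c_1$ are parallel to one another. Then $c_0$ and $c_1$ are joined by a
path in $Z$.
\end{lem}

\begin{pf}
Write $c_i=\exp(\zeta_i+\rho_i\theta_i)$. For $\sigma,t\in[0,1]\subset K$ put
$\theta_\sigma=(1-\sigma)\theta_0+\sigma\theta_1$ and
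$$
c(\sigma,t)=\exp\bigl((1-t)\zeta_0+t\zeta_1+\rho_0^{1-t}\rho_1^t\,\theta_\sigma\bigr).
$$
Call an exponent $v$ \emph{stable} if $v\cdot\theta_0$ and $v\cdot\theta_1$ have the
same sign. We look for a path from $(0,0)$ to $(1,1)$ in the unit square along which
every exponent satisfies
\begin{equation}\label{mean}
v\cdot\theta_\sigma\lesssim|v\cdot\theta_0|^{1-t}\,|v\cdot\theta_1|^t,
\qquad\text{with $\asymp$ if $v$ is stable.}
\end{equation}
If $v$ is small at neither point, the right hand side is $\asymp1$, and (\ref{mean})
holds on the whole square. The other exponents, if there are any, are parallel, so we
need only deal with one of them, $v$.
\begin{itemize}
\item If $v$ is stable, define $\sigma$ as a function of $t$ by
$|v\cdot\theta_\sigma|=|v\cdot\theta_0|^{1-t}|v\cdot\theta_1|^t$, taking $\sigma=t$
when $v\cdot\theta_0=v\cdot\theta_1$.
\item If $v$ is not stable, then $v\cdot\theta_{\sigma_0}=0$ for some $\sigma_0$. Use
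the broken line $(0,0)$, $(\sigma_0,0)$, $(\sigma_0,1)$, $(1,1)$.
\end{itemize}

Let $c=c(\sigma,t)$ with $(\sigma,t)$ on this path. By (\ref{size}) and (\ref{mean}),
every generalized monomial satisfies
\begin{equation}\label{gm}
M(c)\lesssim|M(c_0)|^{1-t}\,|M(c_1)|^t.
\end{equation}
Taking $M=u_j$ shows that $c$ is infinitesimal. If $M\notin I$, none of its binomial
factors lies in $I$, so all its exponents are stable. Then $M$ keeps its sign along
the path, and (\ref{gm}) holds with $\asymp$. If moreover $M'\ll M$ on $Z$, it follows
that $M'(c)/M(c)$ is $\lesssim$ a weighted geometric mean of two infinitesimals. So
$M'\ll M$ at $c$, and $c\in Z$ by Lemma \ref{test}.
\end{pf}

\subsection{The small exponents are not parallel}

\begin{lem}\label{third}
Suppose that some exponent small at $a$ is not parallel to some exponent small at $b$.
Then $Z$ contains a general point $c$ at which no exponent is small.
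\end{lem}

\begin{pf}
The hypothesis implies that $\dim V=2$ and that no exponent is small at both points.
Write $a=\exp(\zeta_a+\rho_a\theta_a)$ and $b=\exp(\zeta_b+\rho_b\theta_b)$. By
symmetry we may assume that $\rho_b\le\rho_a$. The first coordinate does not vanish
identically on the line $V^\perp$, because $\log a_1$ is not bounded. Since
$a_1\asymp b_1$, the vector $\zeta_a-\zeta_b$ is therefore bounded.

Choose a real number $\sigma\in(0,1)$ such that
$\theta=(1-\sigma)\theta_a+\sigma\theta_b$ satisfies $v\cdot\theta\asymp1$ for all
exponents $v$; each $v$ excludes at most one value of $\sigma$. Put
$$
c=\exp(\zeta_b+\rho_b\theta).
$$
We only have to prove that $c\in Z$. By (\ref{size}) we have
$a_j\asymp b_j\asymp c_j$ for all $j$, so $c$ is infinitesimal. Also
\begin{equation}\label{F}
F_v(c)\asymp\rho_b,\qquad F_v(b)\lesssim\rho_b,\qquad F_v(a)\lesssim\rho_a,
\end{equation}
and each of the last two relations holds with $\asymp$ unless $v$ is small at the
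point concerned. Condition (a) of Lemma \ref{test} holds: if $v$ is the exponent of a
binomial outside $I$, then $v\cdot\theta_a$ and $v\cdot\theta_b$ have the same sign,
which is then the sign of $v\cdot\theta$.

For (b), let $M\notin I$ and $M'$ be any generalized monomials with $M'\ll M$ on $Z$.
Using (\ref{F}), we show that $M'\ll M$ at $c$, by induction on the number of binomial
factors of $M'$.

If no exponent of $M'$ is small at $b$, then
$$
M'(c)\asymp M'(b)\ll M(b)\lesssim M(c).
$$
This covers the start of the induction. Now let $M'$ have an exponent $w$ which is
small at $b$, so that $F_w(a)\asymp\rho_a$. At least one of the following cases occurs.
\smallskip

1. \emph{$M$ has an exponent $v$.} At $a$ we have $F_v\lesssim F_w$, hence
$M'/F_w\ll M/F_v$. Since $M\ll M/F_v$, Lemma \ref{rigid}(i) gives $M/F_v\notin I$. So
$M'/F_w\ll M/F_v$ holds on $Z$ by Lemma \ref{rigid}(ii), and at $c$ by induction. We
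conclude because $F_v(c)\asymp F_w(c)$.
\smallskip

2. \emph{$M'$ has an exponent $v$ which is small at $a$.} Then $M'/F_w\ll M'/F_v$ at
$a$, while $M'/F_v\ll M'/F_w$ at $b$. By Lemma \ref{rigid}(ii), $M'/F_v\in I$. So
$M'/F_v\ll M$ holds on $Z$ by Lemma \ref{rigid}(i), and at $c$ by induction. We
conclude because $F_v(c)\ll1$.
\smallskip

3. \emph{$M$ is a monomial in $u$, and no exponent of $M'$ is small at $a$.} As
$\rho_b\le\rho_a$, we get $M'(c)\lesssim M'(a)\ll M(a)\asymp M(c)$.
\end{pf}

If the exponents small at $a$ or at $b$ are all parallel, Lemma \ref{interp} joins $a$
to $b$ in $Z$. If they are not, take $c$ from Lemma \ref{third} and apply Lemma
\ref{interp} to the pairs $(a,c)$ and $(c,b)$. Theorem \ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{ABR} C. Andradas, L. Br\"ocker, J. M. Ruiz, \emph{Constructible Sets in Real
Geometry}, Springer, 1996.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry},
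Springer, 1998.

\bibitem{LLR} Z. Lai, L.-H. Lim, J. Ren, \emph{Pierce--Birkhoff conjecture is false},
arXiv:2609.10420.

\bibitem{LMSS} F. Lucas, J. Madden, D. Schaub, M. Spivakovsky, \emph{On connectedness
of sets in the real spectra of polynomial rings}, Manuscripta Math. 128 (2009),
505--547.

\bibitem{LMSS2} F. Lucas, J. Madden, D. Schaub, M. Spivakovsky, \emph{Approximate roots
of a valuation and the Pierce--Birkhoff conjecture}, Ann. Fac. Sci. Toulouse Math. (6)
21 (2012), 259--342.

\bibitem{LSS} F. Lucas, D. Schaub, M. Spivakovsky, \emph{On the Pierce--Birkhoff
conjecture}, arXiv:1207.6463.

\bibitem{LSS2} F. Lucas, D. Schaub, M. Spivakovsky, \emph{On the strong separation
conjecture}, arXiv:1802.09389.

\bibitem{Mad} J. Madden, \emph{Pierce--Birkhoff rings}, Arch. Math. 53 (1989),
565--570.

\bibitem{Mah} L. Mah\'e, \emph{On the Pierce--Birkhoff conjecture}, Rocky Mountain J.
Math. 14 (1984), 983--985.

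\bibitem{W} S. Wagner, \emph{On the Pierce--Birkhoff conjecture for smooth affine
surfaces over real closed fields}, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010),
221--242.

\end{thebibliography}
\end{document}
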